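\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bE}{\bar E}
\DeclareMathOperator{\osc}{osc}

\title{Survival and loss of system-spanning modes in the two-dimensional diffusion model with power-law distributed couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Laplacian matrix of a square lattice of $N$ sites whose couplings have the density $(1-s)t^{-s}$. Its slowest modes are known to localize for $s>3/4$. We prove that the system-spanning modes outlive this transition and are lost in two further ones, at $s=13/16$ and $s=7/8$. For $s<7/8$, the long waves of the ordered system persist as individual eigenmodes, and all other nonconstant modes with energy $O(1/N)$ are localized. The participation ratio of the waves keeps its disorder-free value for $s<13/16$. For $13/16<s<7/8$ it is of order $N^{14-16s}$, and for nondegenerate waves we obtain its limiting distribution explicitly. For $s>7/8$, every nonconstant mode with energy $O(1/N)$ is concentrated on a polylogarithmic number of sites, in spite of the conservation law. The cause of both transitions is a resonance between the waves and weakly coupled sites.
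\end{abstract}

\section{Introduction}

Heat flow in a composite, vibrations of an amorphous solid, and migration between habitats can all be described by a Laplacian matrix with random couplings. Disorder tends to localize the eigenmodes of such lattice models \cite{Anderson}. A Laplacian, however, conserves the sum of the amplitudes, and one therefore expects its longest waves to span the system \cite{SD1,SD2}.

Weigmann, Schaefer and Drossel \cite{WSD} examined this expectation for couplings with density $\propto t^{-s}$, using numerical diagonalization and scaling arguments. In two dimensions, about $M=N^{4s-3}$ of the $N$ sites are so weakly coupled that they relax more slowly than the longest wave. These traps carry the slowest modes when $s>3/4$. The authors also concluded that system-spanning modes are always present, with the participation ratios $2N/3$ and $4N/9$ of sine waves.

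The threshold $3/4$ is known rigorously from work on the random conductance model with Dirichlet boundary conditions. For $s<3/4$, Flegel, Heida and Slowik \cite{FHS} proved that the lowest eigenmodes converge to those of a continuum Laplacian. For $s>3/4$, Flegel \cite{F1,F2} proved that the $k$-th eigenmode localizes on one site, for every fixed $k$. Her theorem does not reach the energy of the longest wave, where the index $k$ is of order $M$. It thus leaves open whether the waves still exist.

Here we answer this question. Let $P_{\max}$ be the largest participation ratio among the modes with energy $0<E\le K/N$, where the constant $K$ is large enough to include the longest wave. We prove that, in probability,
\begin{equation}\label{eq:main}
\frac{\log P_{\max}}{\log N}\longrightarrow
\begin{cases}
1, & 3/4<s\le 13/16,\\
14-16s, & 13/16\le s\le 7/8,\\
0, & 7/8\le s<1.
\end{cases}
\end{equation}
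The following heuristic explains the thresholds. The trap closest in energy to a given wave has a relative detuning of order $1/M$, so the amplitude on it is enhanced from $N^{-1/2}$ to $MN^{-1/2}$. This site dominates the fourth moment of the mode when $M^4\gg N$, that is, for $s>13/16$. It dominates the norm when $M^2\gg N$, that is, for $s>7/8$.

Related resonances have been studied in other models. Aizenman, Shamis and Warzel \cite{ASW} analyzed one extended state coupled to random levels on the complete graph, and phonons are observed to hybridize with quasilocalized modes in glasses \cite{BL}. We also use several established ideas: the division of the lattice into a well-connected cluster and holes \cite{BP,Mathieu,F1}, the treatment of soft inclusions as resonators \cite{Zhikov}, Wegner's averaging over levels \cite{Wegner}, and the pinning of a function by many small obstacles \cite{RT}. After defining the model and collecting the tools, we derive an upper bound on the participation ratio of all modes, and then describe the surviving waves precisely.

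\section{Model}

We take the lattice $\Lambda=\{1,\dots,L\}^2$ with $N=L^2$ sites, nearest-neighbor links and free boundaries. The eigenmodes of the diffusion model satisfy
\begin{equation}
E\psi(x)=(H\psi)(x)=\epsilon_x\psi(x)-\sum_{y}t_{xy}\psi(y),\qquad \epsilon_x=\sum_y t_{xy},
\end{equation}
where $y$ runs over the neighbors of $x$ in $\Lambda$. The quadratic form of $H$ is $\cE(g)=\sum_e t_e(\nabla_e g)^2$, with $\nabla_e g$ the difference of $g$ across the link $e$. The couplings are independent, with density $(1-s)t^{-s}$ on $(0,1)$. Throughout,
\[
\tfrac34<s<1,\qquad \gamma=1-s,\qquad \alpha=4\gamma\in(0,1),\qquad M=N^{1-\alpha}=N^{4s-3}.
\]
Thus $\PP(t_e\le v)=v^\gamma$. At an interior site, $\epsilon_x$ has the density
\begin{equation}\label{eq:dens}
c_s v^{\alpha-1}\quad\text{for }0<v\le1,\qquad c_s=\Gamma(1+\gamma)^4/\Gamma(\alpha).
\end{equation}

The effective coupling $\sigma$ is given by the usual variational formula \cite{Biskup},
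\begin{equation}\label{eq:sigma}
\sigma|z|^2=\inf_\chi\EE\sum_{i=1}^2t_{0,e_i}\bigl(z_i+\chi(e_i)-\chi(0)\bigr)^2,\qquad z\in\mathbb R^2.
\end{equation}
Here $e_1,e_2$ are the unit vectors, and $\chi$ is a stationary field on $\mathbb Z^2$ such that $\chi(0)$ is a bounded function of finitely many couplings. Let $0=\lambda_0<\lambda_1\le\dots$ be the Neumann eigenvalues of $-\sigma\nabla^2$ on the unit square. They are the numbers $\sigma\pi^2(k_1^2+k_2^2)$ with integers $k_i\ge0$. The eigenspace $V_\lambda$ is spanned by the corresponding products $\cos(\pi k_1x_1)\cos(\pi k_2x_2)$.

\section{Methods}

By eigenmodes we mean the members of a real orthonormal eigenbasis of $H$. We write $\|g\|_r$ for the $\ell^r$ norm, $\|g\|$ for the $\ell^2$ norm, and $\|g\|_A$ for the $\ell^2$ norm on a set $A$. The participation ratio of an eigenmode is $P=\|\psi\|_4^{-4}$. The \emph{profile} $\tilde g$ is the step function on the unit square that equals $\sqrt N g(x)$ on the cell of side $1/L$ belonging to $x$. Hence $\|\tilde\psi\|_{L^2}=1$ and $\|\tilde\psi\|_{L^4}^4=N/P$. We also use the norm
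\[
\|g\|_*^2=N\cE(g)+\|g\|^2.
\]

The abbreviation w.h.p.\ means with probability tending to one as $N\to\infty$, and limits of random quantities are in probability unless stated otherwise. We write $a\lesssim a'$ if $a\le(\log N)^Ca'$ for large $N$, uniformly in the functions, energies and subsets considered. A \emph{$q$-box} is a rectangle in $\Lambda$ with sides between $q$ and $4q$. For $1\le q\le L$, the lattice can be partitioned into $q$-boxes.

\subsection{Backbone and holes}

Fix $u>0$ such that $p=u^\gamma$ is below a small absolute constant. A link is \emph{weak} if $t_e\le u$ and \emph{strong} otherwise. A set of links is \emph{contiguous} if it is connected under the relation of sharing a plaquette. A \emph{cluster} is a maximal contiguous set of weak links.

Each link shares a plaquette with at most six others, so it lies in at most $17^k$ contiguous sets of size $k$. This count shows that the sum of $|F|^{12}$ over all contiguous sets $F$ of weak links has mean and variance $O(N)$. Together with a union bound, it gives w.h.p.
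\begin{equation}\label{eq:good}
|F|\le\log N\ \text{ for every cluster }F,\qquad \sum_{\text{clusters }F}|F|^{12}\le CN.
\end{equation}
We work on this event. By planar duality, strong paths cross $\Lambda$ in both directions. The \emph{backbone} $B$ is the set of sites joined to these crossings by strong links. The \emph{holes} are the connected components of $\Lambda\setminus B$.

Let $\partial h$ be the set of links leaving a hole $h$, and let $k=|\partial h|$. These links are weak. Since $h$ and its complement are connected, duality shows that $\partial h$ is contiguous, so $k\le\log N$. Every row or column that meets $h$ also meets $B$, and hence contains a link of $\partial h$. Therefore $h$ fits into a $k\times k$ square.

We call any connected set $h$ \emph{admissible} if $\partial h$ is contiguous, $k=|\partial h|\le\log N$, and $h$ fits into a $k\times k$ square. A given site lies in at most $Ck^217^k$ admissible sets with $|\partial h|=k$. Note that distinct holes touch disjoint sets of links.

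Let $\cH$ be the space of functions $\varphi$ with $H\varphi=0$ on all holes. Every function has a unique decomposition $g=\varphi+w$ with $\varphi\in\cH$ and $w=0$ on $B$. The two parts are orthogonal with respect to $\cE$. We call $\varphi$ the \emph{harmonic part} of $g$.

\begin{lemma}\label{lem:geo}
On the event \eqref{eq:good}, every $\varphi\in\cH$ has the following properties.
\begin{enumerate}
\item[(a)] $\sum_e(\nabla_e\varphi)^2\lesssim\cE(\varphi)$. For every partition into $q$-boxes, $\sum_Q(\osc_Q\varphi)^2\lesssim\cE(\varphi)$, where $\osc_Q=\max_Q-\min_Q$.
\item[(b)] $N\|\varphi\|_\infty^2\lesssim N\cE(\varphi)+\|\varphi\|_B^2$.
\item[(c)] $N^{-1}\sum_e|N\nabla_e\varphi|^{3/2}\le C(N\cE(\varphi))^{3/4}$. Any sequence of such functions with bounded $\|\varphi\|_*$ has a subsequence whose profiles converge in $L^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a cluster $F$, let $U_F$ be the graph formed by the plaquettes that contain a link of $F$. It is connected and has at most $7|F|$ links, and its links outside $F$ are strong. Each link belongs to at most two of these graphs.

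We claim that the sites of $B\cap U_F$ are connected within $U_F\setminus F$ (compare \cite{Timar}). Take the indicator function of a component of $U_F\setminus F$. Its gradient on $U_F$ is supported on $F$. Extended by zero, this gradient has no circulation around any plaquette, so it is the gradient of a function on $\Lambda$. That function is constant on $B$, and on $U_F$ it differs from the indicator by a constant. This proves the claim.

Consequently $(\osc_{B\cap U_F}\varphi)^2\le7|F|u^{-1}\cE_F$, where $\cE_F$ is the part of $\cE(\varphi)$ that comes from $U_F$. This oscillation bounds $|\nabla_e\varphi|$ if $e\in F$ has both ends in $B$. By the maximum principle, it does so also if $e$ touches a hole with $\partial h\subset F$. There are at most $5|F|^2$ such links, and every weak link is covered in this way. For $1\le r\le2$ we obtain
\[
\sum_e|\nabla_e\varphi|^r\le\sum_{e\text{ strong}}|\nabla_e\varphi|^r+C\sum_F|F|^3\cE_F^{r/2}.
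\]
The case $r=2$ gives the first part of (a). The second part follows because the resistance between two sites of a $q$-box of unit resistors is $O(\log N)$.

Each hole is adjacent to $B$ and has at most $\log^2N$ sites, so $N\lesssim|B|$. Now (b) follows from $\|\varphi\|_\infty\le\min_B|\varphi|+\osc_\Lambda\varphi$. The case $r=3/2$, H\"older's inequality and \eqref{eq:good} give the bound in (c). Compactness follows by bilinear interpolation, since $W^{1,3/2}$ of the square embeds into $L^6$, and compactly into $L^4$.
\end{proof}

\subsection{The levels of the holes}

For an admissible set $h$, let $H_h$ be the principal submatrix of $H$ on $h$. We call its eigenvalues the \emph{levels} of $h$ and denote the lowest by $\nu_h$. The \emph{detuning} of $h$ from an energy $E$ is
\[
\Delta_h(E)=\operatorname{dist}(E,\operatorname{spec}H_h)/E.
\]
For $0<b\le u$, let $\cF_b$ be the $\sigma$-algebra generated by the truncated couplings $\max(t_e,b)$. It determines the backbone and the holes. Given $\cF_b$, the couplings not exceeding $b$ are independent and distributed as $bt$.

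\begin{lemma}\label{lem:wegner}
Let $h$ be admissible, with $|\partial h|=k$, and let it meet $j\in\{0,1,2\}$ sides of $\Lambda$.
\begin{enumerate}
\item[(a)] $\PP(\partial h\text{ is weak},\ \nu_h\le E)\le Ck^{12}p^{k-4+j}E^{(4-j)\gamma}$ for all $E>0$.
\item[(b)] Let $E\le b/(4|h|^2)$, and let $[E_1,E_2]\subset(0,E]$ be an $\cF_b$-measurable interval. Then
\[
\PP(h\text{ has a level in }[E_1,E_2]\mid\cF_b)\le C|h|^4\log(E_2/E_1)\,\PP(\nu_h\le E\mid\cF_b).
\]
\end{enumerate}
The constants do not depend on $u$ or $b$.
\end{lemma}

\begin{proof}
(a) Suppose that every site of $h$ is joined to the outside by a path of couplings larger than $v$. The Cauchy--Schwarz inequality along these paths gives $\nu_h>v/|h|^2$. So if $\nu_h\le E$, some nonempty subset of $h$ has all its outgoing couplings at most $|h|^2E$. This subset has at least $4-j$ outgoing links. We sum over the at most $(4|h|)^4$ choices of $4-j$ links touching $h$, and use that at least $k-4+j$ further links are weak.

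(b) Let $m\le4|h|$ be the number of links touching $h$ with $t_e\le b$. If $m=0$, both sides vanish. Otherwise write the largest of these couplings as $rb$, and condition also on their ratios. Then $r$ has the distribution function $r^{m\gamma}$ on $(0,1)$. We have $H_h=A+rA'$, where $A$ comes from the couplings above $b$ and $0\le A'\le8b$.

The nonzero eigenvalues of $A$ are at least $b/|h|^2$. On components joined to the outside, this is the path argument above. On the other components it applies as well, because nonconstant eigenvectors change sign.

Let $g$ be a normalized eigenvector of $H_h$ with level $\nu\le E$, and put $y=r\langle g,A'g\rangle$. Since $Ag=\nu g-rA'g$,
\[
\nu-y=\langle g,Ag\rangle\le\frac{|h|^2}{b}\|Ag\|^2\le\frac{|h|^2}{b}(2\nu^2+16by)\le\frac\nu2+16|h|^2y.
\]
Each ordered level is continuous, nondecreasing and piecewise analytic in $r$. While it is at most $E$, first-order perturbation theory gives
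\[
\frac{d\log\nu}{d\log r}=\frac y\nu\ge\frac1{34|h|^2}.
\]
It therefore lies in $[E_1,E_2]$ only for $r$ in an interval $[r_1,r_2]$ with $\log(r_2/r_1)\le34|h|^2\log(E_2/E_1)$. This interval has probability at most $m\gamma\log(r_2/r_1)\,r_2^{m\gamma}$. The last factor is the probability of $r\le r_2$, which implies $\nu_h\le E$. Summing over the $|h|$ levels and averaging over the ratios proves (b).
\end{proof}

Summing (a) over the admissible sets that meet or are adjacent to a rectangle with sides $O(q)$, $q\ge1$, gives
\begin{equation}\label{eq:sum}
\sum_h|h|^{10}\,\PP(\partial h\text{ is weak},\ \nu_h\le E)\le C\bigl(q^2E^{4\gamma}+qE^{3\gamma}+E^{2\gamma}\bigr).
\end{equation}
The last two terms come from the sides and corners of $\Lambda$. The whole sum is $O(q^2E^\alpha)$ when $qE^\gamma\ge1$. Interior sets with more than one site have $k\ge6$ and contribute only $O(p^2q^2E^\alpha)$.

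For an energy $E$ we now set
\[
\bE=\max(E,1/N),\qquad q=\bE^{-1/2},\qquad \eta_0=\bE^{1-\alpha}.
\]
The length $q$ is the wavelength. The next lemma says that $\eta_0$ is the typical smallest detuning within one wavelength. W.h.p.\ all couplings exceed $N^{-2/\gamma}$, so that all nonzero eigenvalues exceed $N^{-2-2/\gamma}$. We consider only such energies.

\begin{lemma}\label{lem:count}
(a) W.h.p., for all $E\le(\log N)^{-5}$, all $q$-boxes and all $\eta\ge\eta_0$, the holes that meet the box satisfy
\begin{equation}\label{eq:count}
\#\{h:\Delta_h\le\eta\}\lesssim\frac\eta{\eta_0},\qquad
\sum_{\Delta_h>\eta_0}\frac1{\Delta_h}\lesssim\frac1{\eta_0},\qquad
\sum_{\Delta_h>\eta}\frac1{\Delta_h^2}\lesssim\frac1{\eta\eta_0}.
\end{equation}
(b) Let $\theta$ be a fixed negative power of $\log N$. There is a $C$ such that w.h.p., for all $\theta/N\le E\le(\log N)^{-C}$, every $\theta q$-box contains a single-site hole with $\Delta_h\lesssim\eta_0$.
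\end{lemma}

\begin{proof}
It suffices to treat $E$ in a geometric grid of ratio $1+1/N$, and dyadic $\eta$ up to a power of $N$. The number of choices of $E$, $\eta$ and the rectangle is then polynomial in $N$.

(a) Let $\mu$ be the sum of $\PP(\partial h\text{ is weak},\ \Delta_h\le\eta)$ over the admissible sets that meet the box. For $\eta\le1/2$, Lemma~\ref{lem:wegner}(b) with $b=u$ and \eqref{eq:sum} give $\mu\le C\eta q^2\bE^\alpha=C\eta/\eta_0$. For $\eta>1/2$ the same bound follows from $\nu_h\le3\eta\bE$ and $\alpha<1$.

Distinct holes touch disjoint sets of links, so the probability of finding $n$ such holes is at most $\mu^n/n!$. This is at most $e^{-\log^2N}$ for $n\ge e^2\mu+\log^2N$. A union bound proves the first estimate, and dyadic summation gives the other two.

(b) For a site $x$ at distance more than $2\log N$ from the sides of $\Lambda$, consider the event that its four links are weak, while no other admissible set containing $x$ has a weak boundary. On this event $\{x\}$ is a hole. Its probability is at least $p^4(1-Cp^2)\ge u^\alpha/2$. By \eqref{eq:dens} and conditioning on $\cF_u$, it occurs together with $|\epsilon_x/E-1|\le\eta$ with probability at least $c\eta E^\alpha$, for $\eta\le1/2$.

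These events are independent for sites $4\log N$ apart, and a $\theta q$-box contains at least $c(\theta q/\log N)^2$ such sites. Take $\eta=\eta_0\theta^{-3}\log^4N$, which is at most $1/2$ if $C$ is large. Since $E^\alpha\ge\theta\bE^\alpha$, all the events fail with probability at most $e^{-c\log^2N}$.
\end{proof}

\subsection{Long waves on the backbone}

To apply Lemma~\ref{lem:wegner}(b) at the energy of a wave, we need an approximation of this wave that does not depend on the values of the smallest couplings.

\begin{lemma}\label{lem:hom}
Let $b=N^{-\beta}$ with $0<\beta<1$. W.h.p.\ there are numbers $0=\hat\lambda_0\le\hat\lambda_1\le\dots$ and a basis $\varphi_0,\varphi_1,\dots$ of $\cH$, with $\varphi_0$ constant, such that every $\varphi=\sum_ic_i\varphi_i$ satisfies
\begin{equation}\label{eq:forms}
\Bigl|N\cE(\varphi)-\sum_i\hat\lambda_ic_i^2\Bigr|+\Bigl|\|\varphi\|^2-\sum_ic_i^2\Bigr|\lesssim b^\alpha\|\varphi\|_*^2.
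\end{equation}
For each fixed $i$, we have $\hat\lambda_i\to\lambda_i$ and $\|\tilde\varphi_i-f_i\|_{L^4}\to0$ for some random $f_i\in V_{\lambda_i}$. The quantities $\hat\lambda_i$, $f_i$ and $\varphi_i|_B$ are $\cF_b$-measurable.
\end{lemma}

\begin{proof}
Let $H^b$ and $\cE^b$ belong to the couplings $\max(t_e,b)$. For $\varphi\in\cH$, let $\varphi^b$ agree with $\varphi$ on $B$ and satisfy $H^b\varphi^b=0$ on the holes. Define $\hat\lambda_i$ and $\varphi_i$ by diagonalizing $N\cE^b(\varphi^b)$ with respect to $\|\varphi^b\|^2$. As forms in $\varphi|_B$, both are $\cF_b$-measurable.

Harmonic extensions minimize the energy, so
\[
\cE(\varphi)\le\cE^b(\varphi^b)\le\cE(\varphi)+b\sum_e(\nabla_e\varphi)^2.
\]
On a hole, $H_h(\varphi^b-\varphi)=(H-H^b)\varphi^b$. With the maximum principle, this gives $|\varphi^b-\varphi|\lesssim\min(1,b/\nu_h)\|\varphi\|_\infty$ on $h$. By \eqref{eq:sum},
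\[
\EE\sum_h\min(1,b/\nu_h)\le CN\int_0^1(b/r)^\alpha dr\le C'Nb^\alpha.
\]
Thus w.h.p.\ $\|\varphi^b-\varphi\|_1\lesssim Nb^\alpha\|\varphi\|_\infty$ for all $\varphi\in\cH$. Lemma~\ref{lem:geo}(a,b) now yields \eqref{eq:forms}, and also $\|\varphi^b-\varphi\|^2\lesssim b^\alpha\|\varphi\|_*^2$.

The convergence follows from the standard pair of homogenization bounds \cite{JKO}, which we check on $\cH$. Realize all lattices in one configuration on $\mathbb Z^2$. By passing to subsequences, we may assume that \eqref{eq:good} and \eqref{eq:forms} hold eventually, almost surely.

For the upper bound, let $f$ be smooth and let $\chi_i$ be nearly optimal in \eqref{eq:sigma} for $z=e_i$. Set
\[
g(x)=N^{-1/2}\Bigl[f(x/L)+L^{-1}\sum_i\partial_if(x/L)\chi_i(x)\Bigr].
\]
By the ergodic theorem, $\limsup N\cE(g)\le(\sigma+\delta)\int|\nabla f|^2$, with $\delta$ as small as we wish. The harmonic part of $g$ depends linearly on $f$ and has no larger energy. Its profile tends to $f$ by the maximum principle.

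For the lower bound, the minimizer of \eqref{eq:sigma} in the closure of the gradients gives a stationary, square-integrable, divergence-free current $J^z$. It is linear in $z$, has mean $\sigma z$, and the mean of $\sum_e(J^z_e)^2/t_e$ per site is $\sigma|z|^2$. Let $G$ be a smooth vector field with compact support in the open square, and set $J=\sum_iG_i(x/L)J^{e_i}$. Completing the square gives
\[
N\cE(\varphi)\ge2\sum_eJ_e\nabla_e\varphi-N^{-1}\sum_eJ_e^2/t_e.
\]
Suppose that $\tilde\varphi\to f$ in $L^2$. Summation by parts and the ergodic theorem show that the right side tends to $-2\sigma\int f\operatorname{div}G-\sigma\int|G|^2$. Optimizing over $G$ gives $\liminf N\cE(\varphi)\ge\sigma\int|\nabla f|^2$.

The upper bound and Lemma~\ref{lem:geo}(c) imply $\sigma>0$. The two bounds, compactness and the min--max principle then give $\hat\lambda_i\to\lambda_i$, and show that every $L^4$ limit point of $\tilde\varphi_i$ lies in $V_{\lambda_i}$. We take for $f_i$ the projection of the profile of $\varphi_i^b$ onto $V_{\lambda_i}$.
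\end{proof}

\section{Results}

\subsection{The loss of system-spanning modes}

Our first result holds simultaneously for all nonconstant modes.

\begin{theorem}\label{thm:upper}
There is a constant $C=C(s)$ such that w.h.p.\ every eigenmode with $E>0$ satisfies
\begin{equation}\label{eq:upper}
P\le(\log N)^C\,N\,\max(E,1/N)^{\min(1,\,16s-13)}.
\end{equation}
If $s>7/8$ and $K$ is fixed, then w.h.p.\ every eigenmode with $0<E\le K/N$ has all but $o(1)$ of its squared norm on at most $(\log N)^C$ sites, and $\|\tilde\psi\|_{L^1}^2\lesssim N^{7-8s}$.
\end{theorem}

For $s>13/16$, therefore, no mode with $0<E\le(\log N)^{-C'}$ has a participation ratio of order $N$, if $C'$ is large. For $s>7/8$, the overlap of every mode with $0<E\le K/N$ with any given cosine wave tends to zero.

\begin{proof}
Since $P\le N$, we may assume that $E\le(\log N)^{-C'}$, where $C'$ is large and is chosen last. Decompose $\psi=\varphi+w$. The eigenvalue equation gives
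\begin{equation}\label{eq:split}
(H_h-E)w=E\varphi\ \text{ on each hole }h,\qquad
\cE(\varphi,v)=E\langle\varphi+w,v\rangle\ \text{ for }v\in\cH.
\end{equation}
In particular $\Delta_h\|w\|_h\le\|\varphi\|_h$. Put $Y^2=\cE(\varphi)+\bE\|\varphi\|^2$. The main step is to show that
\begin{equation}\label{eq:key}
Y\lesssim\eta_0\|w\|.
\end{equation}

Partition $\Lambda$ into $q$-boxes. There are at most $N\bE$ of them, and $\sum_Q\max_Q\varphi^2\lesssim Y^2$ by Lemma~\ref{lem:geo}(a). Assign each hole to a box in which $|\varphi|$ attains its maximum over that hole. For $\eta\ge\eta_0$, let $Z_\eta$ be the union of the holes with $\Delta_h\le\eta$. Then \eqref{eq:count} yields
\begin{equation}\label{eq:Z}
|Z_\eta|\lesssim\frac{\eta}{\eta_0}N\bE,\qquad
\|\varphi\|_{Z_\eta}^2\lesssim\frac\eta{\eta_0}Y^2,\qquad
\|w\|_{\Lambda\setminus Z_\eta}^2\lesssim\frac{Y^2}{\eta\eta_0}.
\end{equation}
We use the Cauchy--Schwarz inequality on $Z_{\eta_0}$ and the second bound of \eqref{eq:count} outside it. This gives
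\begin{equation}\label{eq:w1}
|\langle\varphi,w\rangle|\lesssim Y\|w\|+Y^2/\eta_0,\qquad\text{and}\qquad
\|w\|_1\lesssim\|w\|+Y/\eta_0\ \text{ if }E=O(1/N).
\end{equation}
Taking $v=\varphi$ in \eqref{eq:split}, we find
\begin{equation}\label{eq:energy}
\cE(\varphi)\le E\|\varphi\|^2+D,\qquad 0\le D\lesssim\bE Y\|w\|+\bE^\alpha Y^2.
\end{equation}

Let $\theta$ be a sufficiently high power of $1/\log N$, and suppose first that $E\ge\theta/N$. Partition $\Lambda$ into $\theta q$-boxes. In each of them Lemma~\ref{lem:count}(b) supplies a single-site hole $x_Q$, at which \eqref{eq:split} forces $|\varphi(x_Q)|\lesssim\eta_0|w(x_Q)|$. These sites pin the harmonic part:
\[
\bE\|\varphi\|^2\le32\theta^2\sum_Q\bigl[\varphi(x_Q)^2+(\osc_Q\varphi)^2\bigr]
\le(\log N)^C\eta_0^2\|w\|^2+\tfrac12\cE(\varphi).
\]
The last step uses Lemma~\ref{lem:geo}(a) and the choice of $\theta$. Together with \eqref{eq:energy}, this gives
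\begin{equation}\label{eq:absorb}
Y^2\lesssim\eta_0^2\|w\|^2+\bE Y\|w\|+\bE^\alpha Y^2.
\end{equation}

Suppose next that $E<\theta/N$, so that $\bE=1/N$. Since $\psi$ sums to zero, the mean of $\varphi$ is at most $\|w\|_1/N\lesssim\bE\|w\|+\bE^\alpha Y$ in absolute value. Hence
\[
Y^2\lesssim\cE(\varphi)+\bE^2\|w\|^2+\bE^{2\alpha}Y^2,
\]
with a factor independent of $\theta$. Here $\cE(\varphi)\le\theta Y^2+D$ by \eqref{eq:energy}. Absorbing $\theta Y^2$ on the left and using $\bE\le\eta_0$, we again obtain \eqref{eq:absorb}. For large $C'$, the last term of \eqref{eq:absorb} can also be absorbed, and \eqref{eq:key} follows in both cases.

Now take $Z=Z_\eta$, with $\eta/\eta_0$ a sufficiently high power of $\log N$. For large $C'$, \eqref{eq:key} and \eqref{eq:Z} give
\begin{equation}\label{eq:conc}
|Z|\lesssim N\bE,\qquad
\|w\|_{\Lambda\setminus Z}+\|\varphi\|_Z\le\frac{\|w\|}{\log N},\qquad
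\|\varphi\|\lesssim\bE^{1/2-\alpha}\|w\|.
\end{equation}
Thus $\|\psi\|_Z\ge\|w\|/2$, which implies $\|w\|\le2$. Moreover $1\le\|\varphi\|+\|w\|\lesssim(1+\bE^{1/2-\alpha})\|w\|$. By the Cauchy--Schwarz inequality,
\[
P\le\frac{|Z|}{\|\psi\|_Z^4}\lesssim N\bigl(\bE+\bE^{3-4\alpha}\bigr).
\]
This is \eqref{eq:upper}, because $3-4\alpha=16s-13$.

For $0<E\le K/N$, we also obtain from \eqref{eq:w1}, \eqref{eq:key} and $\cE(\varphi)\le E$ that
\begin{equation}\label{eq:apriori}
\|w\|_1\lesssim1,\qquad\|\varphi\|_*^2\le K+9.
\end{equation}
If $s>7/8$, then $\alpha<1/2$ and $\|\varphi\|\lesssim N^{\alpha-1/2}\to0$. So $\psi$ is concentrated on $Z$, and $\|\tilde\psi\|_{L^1}\le\|\varphi\|+N^{-1/2}\|w\|_1\lesssim N^{\alpha-1/2}$.
\end{proof}

\subsection{The survival of waves for $s<7/8$}

The threshold $7/8$ is sharp. For a continuum eigenvalue $\lambda>0$, define the \emph{wave modes} of $\lambda$ as the $\dim V_\lambda$ eigenmodes whose profiles have the largest projections onto $V_\lambda$. For such a mode, let $f\in V_\lambda$ be this projection, normalized in $L^2$.

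\begin{theorem}\label{thm:waves}
Let $3/4<s<7/8$. For each fixed $\lambda>0$, every wave mode of $\lambda$ satisfies $NE\to\lambda$ and $\|\tilde\psi-f\|_{L^2}\to0$. For fixed $K$, w.h.p.\ every eigenmode with $0<E\le K/N$ that is not a wave mode of some $\lambda\le K$ has all but $o(1)$ of its squared norm on at most $(\log N)^C$ sites. In particular, such a mode has $P\lesssim1$.
\end{theorem}

\begin{proof}
Now $\alpha>1/2$. Fix $1/(2\alpha)<\beta<1$ and apply Lemma~\ref{lem:hom} with $b=N^{-\beta}$. We have
\begin{equation}\label{eq:scales}
M/N\ll b^\alpha\ll N^{-1/2}\ll1/M,
\end{equation}
where each ratio is a power of $N$. Let $I=\{j:\lambda_j=\lambda\}$. For $j\in I$, put
\[
\hat E_j=\hat\lambda_j/N,\qquad W_j=\{E:|NE-\hat\lambda_j|\le N^{-1/2}\}.
\]

\emph{The windows $W_j$ contain no level.} The energy $\hat E_j$ is $\cF_b$-measurable. By Lemma~\ref{lem:wegner}(b) and \eqref{eq:sum}, w.h.p.\ every hole has $\Delta_h(\hat E_j)\ge1/(M\log N)$. By \eqref{eq:scales},
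\begin{equation}\label{eq:stable}
\Delta_h(E)=(1+o(1))\Delta_h(\hat E_j)\quad\text{uniformly in }h\text{ and }E\in W_j.
\end{equation}
With \eqref{eq:count}, this gives $\sum_h\Delta_h(E)^{-1}\lesssim M$. For $E\in W_j$ and any $\varphi\in\cH$ with $\|\varphi\|_*=O(1)$, the first equation of \eqref{eq:split} therefore has a unique solution $w$. By Lemma~\ref{lem:geo}(b), it satisfies
\begin{equation}\label{eq:small}
\|w\|_1\lesssim MN^{-1/2},\qquad|\langle w,v\rangle|\lesssim(M/N)\|v\|_*\quad\text{for }v\in\cH.
\end{equation}

\emph{They contain at least $|I|$ eigenvalues.} Let $w_j$ be this solution for $\varphi=\varphi_j$ and $E=\hat E_j$, and put $g_j=\varphi_j+w_j$. Then $(H-\hat E_j)g_j$ vanishes on the holes. For a function $g$ with harmonic part $v$, it follows that
\[
\langle(NH-\hat\lambda_j)g_j,g\rangle=N\cE(\varphi_j,v)-\hat\lambda_j\langle\varphi_j,v\rangle-\hat\lambda_j\langle w_j,v\rangle.
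\]
By the polarized form of \eqref{eq:forms} and by \eqref{eq:small}, the absolute value of this is $\lesssim b^\alpha\|v\|_*$. Lemma~\ref{lem:geo}(b) gives $\|v\|_*\lesssim\|g\|_*$. Hence
\[
\|(NH+1)^{-1/2}(NH-\hat\lambda_j)g_j\|\lesssim b^\alpha.
\]
The component of $g_j$ with energies outside $W_j$ thus has norm $\lesssim b^\alpha N^{1/2}\to0$. The $g_j$ are asymptotically orthonormal, so $W=\bigcup_{j\in I}W_j$ contains at least $|I|$ eigenvalues.

\emph{Every mode with energy in $W$ is a wave.} Write such a mode as $\psi=\varphi+w$, with $\varphi=\sum_ic_i\varphi_i$. By \eqref{eq:apriori}, the bounds \eqref{eq:small} apply, and $\|w\|\to0$. Insert $v=\sum_{i\notin I}\operatorname{sgn}(\hat\lambda_i-NE)c_i\varphi_i$ into \eqref{eq:split}. With \eqref{eq:forms} and \eqref{eq:small}, we get
\[
\sum_{i\notin I}|\hat\lambda_i-NE|c_i^2\lesssim b^\alpha\Bigl(\sum_{i\notin I}(1+\hat\lambda_i)c_i^2\Bigr)^{1/2}.
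\]
For $i\notin I$ we have $|\hat\lambda_i-NE|\ge c(1+\hat\lambda_i)$. Using Lemma~\ref{lem:geo}(b) again, we conclude that
\begin{equation}\label{eq:sup}
\sqrt N\,\Bigl\|\varphi-\sum_{i\in I}c_i\varphi_i\Bigr\|_\infty\lesssim b^\alpha.
\end{equation}
So $\tilde\psi$ is within $o(1)$ of $V_\lambda$ in $L^2$. At most $|I|$ orthonormal modes can have this property. Hence $W$ contains exactly $|I|$ eigenvalues. Their modes asymptotically span $V_\lambda$, so they are the wave modes. For later use, we note that $f=\sum_{i\in I}c_if_i+o(1)$ uniformly on the square, and that $\|\tilde\varphi-f\|_{L^4}\to0$.

\emph{The other modes are localized.} Let $\psi=\varphi+w$ be one of the remaining modes with $0<E\le K/N$, and again write $\varphi=\sum_ic_i\varphi_i$. Fix $n$. The mode is orthogonal to the constants and w.h.p.\ to the wave modes of $\lambda_1,\dots,\lambda_n$. Therefore $\langle\psi,\varphi_i\rangle\to0$ for $i\le n$. By \eqref{eq:apriori}, $|\langle w,\varphi_i\rangle|\lesssim N^{-1/2}$, so $c_i\to0$ for $i\le n$.

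Since $N\cE(\varphi)\le K$, \eqref{eq:forms} gives $\|\varphi\|^2\le K/\lambda_{n+1}+o(1)$, uniformly over these modes. As $n$ is arbitrary, $\|\varphi\|\to0$. By \eqref{eq:conc}, the mode is concentrated on $Z$.
\end{proof}

\subsection{The participation ratio of the surviving waves}

The wave modes carry a vanishing share of their norm on the traps. Beyond $s=13/16$, this share nevertheless determines their participation ratio.

\begin{theorem}\label{thm:P}
Consider a wave mode of a fixed $\lambda>0$.
\begin{enumerate}
\item[(a)] If $3/4<s<13/16$, then $\|\tilde\psi-f\|_{L^4}\to0$, and hence $N/P-\|f\|_{L^4}^4\to0$.
\item[(b)] If $13/16\le s<7/8$, define $S_N$ by
\begin{equation}\label{eq:law}
\frac NP=\|f\|_{L^4}^4+N^{16s-13}S_N.
\end{equation}
For every $\delta>0$ there is a $c>0$ such that $\PP(c\le S_N\le1/c)\ge1-\delta$ for large $N$. Thus $P$ is of exact order $N^{14-16s}$.
\item[(c)] If in (b) the eigenvalue $\lambda$ is simple, as is $\lambda=2\pi^2\sigma$, then $\|f\|_{L^4}^4=9/4$, and $S_N$ converges in distribution to the positive stable variable $S$ with
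\[
\EE e^{-\tau S}=\exp(-\kappa\tau^{1/4}),\qquad
\kappa=\frac{16\,\Gamma(3/4)\,\Gamma(2-s)^4}{\pi^2\,\Gamma(4-4s)}\,\lambda^{4-4s}.
\]
\end{enumerate}
\end{theorem}

For a simple eigenvalue, $P/N$ therefore tends to $4/9$ below $s=13/16$, and in distribution to $1/(9/4+S)$ at $s=13/16$. For $13/16<s<7/8$, the ratio $P/N^{14-16s}$ tends in distribution to $1/S$.

\begin{proof}
We keep the notation of the previous proof. Fix $j\in I$ and consider the wave modes with $E\in W_j$. Put $T=N^2M^{-4}\|w\|_4^4$. By \eqref{eq:small}, $T\lesssim1$. Hence $\|\tilde w\|_{L^4}^4\lesssim M^4/N=N^{16s-13}$, which proves (a).

The mixed terms in $\|\varphi+w\|_4^4$ are at most $C(\|\varphi\|_\infty^3\|w\|_1+\|\varphi\|_\infty\|w\|_1^3)\lesssim M^3/N^2$. For $s\ge13/16$, it follows that $S_N=T+o(1)$. We show that $T$ is approximated by a sum over a Poisson process. Since $S_N$ does not depend on the threshold $u$, we are free to choose $u$ small. Constants written $C$ below do not depend on $u$.

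\emph{The amplitude of the wave at the holes.} For each hole, define
\[
\xi_h=M\Delta_h(\hat E_j),\qquad\omega_h=M^{-1}|h|^5\,\PP(\nu_h\le4\lambda/N\mid\cF_b).
\]
On the event $\hat\lambda_j\le2\lambda$, Lemma~\ref{lem:wegner}(b) gives
\begin{equation}\label{eq:tail}
\PP(\xi_h\le r\mid\cF_b)\le Cr\omega_h/|h|\qquad\text{for }r\le M/2.
\end{equation}
By \eqref{eq:sum}, $\EE\sum_h\omega_h\le C$. The holes that are not single interior sites contribute at most $Cp^2+o(1)$ to this mean.

Partition $\Lambda$ into $LM^{-1/4}$-boxes. Their number $n$ is of order $M^{1/2}$. Set
\[
d_Q=\max_{i\in I}\max_{y\in Q\cap B}\bigl|\sqrt N\varphi_i(y)-f_i(y/L)\bigr|.
\]
These numbers are $\cF_b$-measurable. We bound a maximum over $Q$ by the root mean square plus the oscillation. Lemmas~\ref{lem:geo}(a) and~\ref{lem:hom} then give $n^{-1}\sum_Qd_Q^2\to0$. Let $d_h$ be the largest $d_Q$ among the boxes that contain a site of $B$ adjacent to $h$. By \eqref{eq:sup} and the maximum principle,
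\begin{equation}\label{eq:amp}
|\sqrt N\varphi(x)-f(x/L)|\le Cd_h+o(1)\qquad\text{for }x\in h.
\end{equation}

Let $\Omega_Q$ be the sum of $\omega_h$ over the holes adjacent to a site of $Q$. Distinct holes touch disjoint sets of links, so \eqref{eq:sum} gives
\[
\EE\Omega_Q^2\le C/n^2+C/(nM)\le C'/n^2.
\]
Consequently
\[
\sum_h\omega_hd_h\le\Bigl(n\sum_Q\Omega_Q^2\Bigr)^{1/2}\Bigl(n^{-1}\sum_Qd_Q^2\Bigr)^{1/2}\to0.
\]
We can thus choose a deterministic sequence $\rho_N\to0$ such that $\sum_{d_h>\rho_N}\omega_h\to0$.

\emph{Only a few single sites contribute.} Call a hole \emph{regular} if it is a single interior site, its four couplings are at most $b$, and $d_h\le\rho_N$. A single site with a coupling above $b$ has $\omega_h=0$. So the sum of $(1+d_h)\omega_h$ over the irregular holes is at most $o(1)$ plus a variable of mean at most $Cp^2$.

By \eqref{eq:stable} and \eqref{eq:amp}, a hole contributes at most $CX_h^4$ to $T$, where $X_h=|h|(1+d_h)/\xi_h$. Since $d_h\lesssim1$, \eqref{eq:count} shows that the holes with $\xi_h>M/2$ contribute $\lesssim M^{-3}$ in total. For the others, \eqref{eq:tail} gives $\PP(X_h>r,\ \xi_h\le M/2\mid\cF_b)\le C(1+d_h)\omega_h/r$. Integration yields
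\[
\EE\bigl[\min(X_h,a)^4\,\mathbf 1_{\xi_h\le M/2}\bigm|\cF_b\bigr]\le Ca^3(1+d_h)\omega_h.
\]
We use this with $a=1$ for irregular holes, and with $a=2/R$ for regular holes with $\xi_h>R$. Given $\delta>0$, we take $R$ large and $u$ small. By Markov's inequality, these two classes then contribute less than $\delta$ to $T$, with probability at least $1-\delta$ for large $N$.

At a regular site $x$, we have $w(x)=\varphi(x)/(\epsilon_x/E-1)$. Write $\zeta_x=M(\epsilon_x/\hat E_j-1)$. By \eqref{eq:stable} and \eqref{eq:amp}, the remaining part of $T$ is
\begin{equation}\label{eq:rest}
\sum_{x\text{ regular},\ |\zeta_x|\le R}\frac{(f(x/L)+o(1))^4}{\zeta_x^4}.
\end{equation}

\emph{The Poisson limit.} Given $\cF_b$, the $\zeta_x$ of the regular sites are independent. By \eqref{eq:dens}, their common density on $[-R,R]$ is $(1+o(1))c_s\lambda^\alpha/(Nb^\alpha)$.

Let $\mathcal T$ be the set of all interior sites whose four couplings are at most $b$. Membership in $\mathcal T$ is independent for nonadjacent sites, and $Nb^\alpha\to\infty$. By Chebyshev's inequality, the counting measure of $\mathcal T/L$, divided by $Nb^\alpha$, tends to Lebesgue measure on the square.

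Few sites of $\mathcal T$ are irregular. Counting admissible sets shows that the mean number of those lying in larger holes is at most $(Cp^2+o(1))Nb^\alpha$. Each single-site hole in $\mathcal T$ has $\omega_h=c/(Nb^\alpha)$ with a fixed $c>0$, so only $o(Nb^\alpha)$ of them have $d_h>\rho_N$.

Give the irregular sites of $\mathcal T$ auxiliary independent marks with the law of $\zeta_x$. The probability that any of these marks lies in $[-R,R]$ is at most $CRp^2+o(1)$. With them included, the Poisson limit theorem for independent rare events applies conditionally on $\cF_b$. The points $(x/L,\zeta_x)$ converge in distribution to a Poisson process $\{(y_i,\zeta_i)\}$ on $[0,1]^2\times\mathbb R$ of intensity $c_s\lambda^\alpha\,dy\,d\zeta$.

It follows that $T$ is approximated by $\sum_{|\zeta_i|\le R}f(y_i)^4/\zeta_i^4$, with error and exceptional probability as small as we wish, if we choose first $R$ large, then $u$ small, and then $N$ large. The approximation is uniform over the normalized $f\in V_\lambda$.

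The maximum of this sum over such $f$ is at most $C\sum_i\zeta_i^{-4}$, which is almost surely finite. Its minimum is nondecreasing in $R$. The minimum is almost surely positive for large $R$, because evaluation at $\dim V_\lambda$ independent uniform points is almost surely injective on $V_\lambda$. This proves (b).

If $\lambda$ is simple, then $f=\pm2\cos(\pi kx_1)\cos(\pi kx_2)$ for some $k\ge1$, with $\|f\|_{L^4}^4=9/4$ and $\|f\|_{L^1}=8/\pi^2$. Hence $S_N$ converges in distribution to $S=\sum_if(y_i)^4/\zeta_i^4$, and
\[
-\log\EE e^{-\tau S}=c_s\lambda^\alpha\iint\bigl(1-e^{-\tau f(y)^4/\zeta^4}\bigr)\,d\zeta\,dy
=2\Gamma(3/4)\,c_s\lambda^\alpha\|f\|_{L^1}\tau^{1/4}.
\]
This proves (c).
\end{proof}

For every $K>\sigma\pi^2$, Eq.~\eqref{eq:main} now follows from Theorems~\ref{thm:waves} and~\ref{thm:P} when $s<7/8$, and from Theorem~\ref{thm:upper} when $s\ge7/8$.

\section{Discussion and conclusion}

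The low-energy modes of the two-dimensional diffusion model pass through three transitions as $s$ increases. At the known value $3/4$ \cite{F1,F2,FHS,WSD}, traps become slower than the longest wave, but the waves keep both their shape and their participation ratio. At $13/16$, a few resonant sites take over the fourth moment of each wave. At $7/8$, the waves cease to be individual eigenmodes.

In the intermediate regime, the participation ratio does not measure the spatial extent of a mode. A wave mode has $P/N\to0$, although its profile converges to a combination of cosine waves. For nondegenerate waves, Theorem~\ref{thm:P}(c) shows in addition that the relative fluctuations of $P$ between samples do not decrease with system size.

For $s>7/8$, the conservation law protects only the constant mode among those with energy $O(1/N)$. This is compatible with normal diffusion on large scales \cite{BP,Mathieu}, which is a property of superpositions of eigenmodes. The participation ratios of order $N$ that were found numerically for the long waves in \cite{WSD}, for $N\le15625$, cannot persist to large $N$ when $s>13/16$. Our results are asymptotic and do not locate the size at which the crossover occurs.

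Three questions remain open. We have not shown that the bound \eqref{eq:upper} is attained for $E\gg1/N$. For degenerate waves we have determined the order of $P$, but not its limiting distribution. Finally, the proofs use the logarithmic growth of the resistance in two dimensions, so higher dimensions require an additional argument.

\end{document}
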